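\documentclass{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\FKS}{\mathrm{FKS}}
\newcommand{\nvreg}{\mathrm{nvreg}}
\newcommand{\ram}{\mathrm{ram}}
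\newcommand{\vreg}{\mathrm{vreg}}
\newcommand{\Yu}{\mathrm{Yu}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_{\ell}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Positive-depth Deligne--Lusztig induction without Green functions]{Positive-depth Deligne--Lusztig induction \\ without Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chan and Oi which expresses the positive-depth Deligne--Lusztig induction of an arbitrary unramified elliptic pair $(\bfT,\theta)$ through the Fintzen--Kaletha--Spice twist of Yu's construction. The two virtual characters have the same norm and agree on the very regular elements of the torus. Under Henniart's inequality, the squared norm of their difference is then an even integer smaller than $2$. Neither Green functions nor a reduction to regular $\theta$ is needed. A supplementary base change argument treats small residue fields.
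\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Depth-zero supercuspidal representations of $p$-adic groups come from finite groups of Lie type, and therefore from the cohomology of Deligne--Lusztig varieties \cite{DL76}. In positive depth there are two constructions to compare. The algebraic one is due to Yu \cite{Yu01}. The geometric one is the functor $R_{\bbT_r}^{\bbG_r}$ of \textit{positive-depth Deligne--Lusztig induction}, introduced by Lusztig \cite{Lus04} and extended by Stasinski \cite{Sta09} and Chan--Ivanov \cite{CI21}.

Fix a connected reductive group $\bfG$ over a non-archimedean local field $F$ with residue field $\F_q$ of characteristic $p$, an unramified elliptic maximal torus $\bfT$, and a smooth character $\theta$ of $T=\bfT(F)$. A Howe factorization of $\theta$ provides a twisted Levi subgroup $\bfG^0$ and a depth-zero character $\phi_{-1}$ of $T$. Through Yu's construction, twisted as in \cite{FKS23}, it also provides a subgroup $K$ of the parahoric $G_{\x,0}$ and a representation $\kappa$ of $TK$. Chan and Oi \cite{CO25b} described $R_{\bbT_r}^{\bbG_r}(\theta)$ in these terms for large $q$. The purpose of this paper is to give a direct proof of their result.

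\begin{thm}[Theorem \ref{thm:comparison}]\label{thm:intro comparison}
Suppose that $p$ is odd and not bad for $\bfG$, and that $q$ satisfies Henniart's inequality \eqref{eq:Henniart}. For every $\theta$ with a Howe factorization,
\[
R_{\bbT_r}^{\bbG_r}(\theta)=(-1)^{r(\bfT,\theta)}\,\Ind_{TK}^{TG_{\x,0}}\bigl(\kappa\otimes R_{\bbT_0}^{\bbG^0_0}(\phi_{-1})\bigr),
\]
where $r(\bfT,\theta)$ is the number of Galois orbits in an explicit set of roots.
\end{thm}

This is \cite[Theorem 8.3]{CO25b}, without the additional hypothesis made there that $T$ has a regular character of depth zero. It contains the geometric realization of Kaletha's regular supercuspidal representations \cite[Theorem 1.1]{CO25b} and the multiplicity formula \cite[Theorem 1.3]{CO25b}; see Corollaries \ref{cor:regular} and \ref{cor:multiplicity}. Write $W$ for the Weyl group of $\bfT$ in $G_{\x,0}$ and $W_\theta$ for the stabilizer of $\theta|_{T_0}$. The proof has three steps.
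\begin{quote}
\begin{enumerate}[label={Step \arabic*.}]
\item Characterize a virtual character by its norm and its very regular values (Section \ref{sec:characterization}).
\item Check the characterization on the algebraic side (Section \ref{sec:Yu}).
\item Check it on the geometric side (Section \ref{sec:comparison}).
\end{enumerate}
\end{quote}
The new point is that Step 1 requires no regularity of $\theta$.

\begin{thm}[Theorem \ref{thm:characterization}]\label{thm:intro characterization}
Suppose that \eqref{eq:Henniart} holds. For any $\theta$, at most one virtual character $\chi$ of $G_{\x,0}$ satisfies
\[
\langle\chi,\chi\rangle\leq|W_\theta|\qquad\text{and}\qquad \chi(t)=\sum_{w\in W}\theta^w(t)\quad\text{for all very regular $t\in T_0$.}
\]
\end{thm}

For $W_\theta=1$ this is essentially \cite[Theorem 3.2]{CO25b}, which descends from Henniart's work on $\mathrm{GL}_n$ \cite{Hen92}; related characterizations appear in \cite{CO23,CO25a}. The idea of splitting the inner product along the very regular locus is taken from these papers. Similar estimates for trivial intersection sets are classical in the theory of exceptional characters \cite[Chapter 7]{Isa76}. Chan and Oi use the estimate to show that two irreducible characters are not orthogonal. We apply it to the difference of two virtual characters, and a parity argument takes the place of irreducibility.

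This change removes the longest part of their proof. To pass from regular to arbitrary $\theta$, they define Green functions on both sides, prove two character formulae valid at every element, and apply the regular case inside the centralizer of each semisimple element \cite[Sections 6--8]{CO25b}. Here characters are evaluated only at very regular elements of one torus, where the calculation takes a few lines.

We use no result of \cite{CO25b}. Our one substantial geometric input is Chan's scalar product formula \cite{Cha24}, which gives the norm of $R_{\bbT_r}^{\bbG_r}(\theta)$ and is quoted in \cite{CO25b} for the same purpose. We also quote basic results of \cite{DL76}, an intertwining property from \cite{Yu01}, and explicit formulae for signs from \cite{Ger77,FKS23}. All of these underlie \cite{CO25b} as well, and each is stated where it is used.

There are also geometric approaches, beginning with the work of Chen--Stasinski \cite{CS23}. Nie \cite{Nie24} decomposed $R_{\bbT_r}^{\bbG_r}(\theta)$ using a cohomological analogue of $\kappa$. Building on this decomposition and on Nie's concentration theorem, Liu--Nie \cite{LN25} obtained the comparison for $q>3$. Takaya \cite{Tak26} computed the cohomology of Deligne--Lusztig varieties for Heisenberg groups and described generic induction from convex parabolic subgroups in every residue characteristic. These methods give information about individual cohomology groups, which ours does not.

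Section \ref{sec:small q} is a supplement and is not needed for Theorem \ref{thm:intro comparison}. There we remove \eqref{eq:Henniart} under a condition on the Howe factorization which can be arranged whenever $p\nmid|\pi_1(\bfG_\der)|$.

\section{Notation and assumptions}\label{sec:notation}

Let $\breve F$ be the completed maximal unramified extension of $F$ and $\sigma$ its Frobenius. Groups over $F$ are written in bold and their groups of $F$-points in italics; $Z$ is the group of $F$-points of the center of $\bfG$. Let $\x$ be a point of the building associated to $\bfT$. We use the usual notation $G_{\x,s}$ and $T_s$ for Moy--Prasad subgroups. Since $T/T_0=X_*(\bfT)^\sigma$ and $\bfT$ is elliptic, we have $T=ZT_0$.

Fix an integer $r\geq0$ with $\theta$ trivial on $T_{r+}$. Let $\bbG_r$ be the group over $\F_q$ whose $\overline\F_q$-points are $\bfG(\breve F)_{\x,0}/\bfG(\breve F)_{\x,r+}$, as in \cite{CI21}. We identify varieties with their $\overline\F_q$-points. The group $\bbG_0$ is connected reductive, and $g\mapsto\bar g$ denotes the reduction map $\bbG_r\to\bbG_0$. The torus $\bfT$ and its normalizer determine subgroups $\bbT_r\subset\bbN_r$ of $\bbG_r$, and reduction identifies $\bbN_r/\bbT_r$ with the Weyl group of $\bbT_0$ in $\bbG_0$. Put
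\[
\sfG=\bbG_r(\F_q)=G_{\x,0}/G_{\x,r+},\qquad \sfT=\bbT_r(\F_q),\qquad \sfN=\bbN_r(\F_q),\qquad W=\sfN/\sfT.
\]
By Lang's theorem, $W=W_{\bbG_0}(\bbT_0)(\F_q)$. We view $\theta$ as a character of $\sfT$, with stabilizer $W_\theta\subset W$. We write ${}^gt=gtg^{-1}$, $\theta^w(t)=\theta({}^wt)$, and
\[
S_\theta=\sum_{w\in W}\theta^w.
\]

The prime-to-$p$ part of an element $g$ of finite order is written $g_{p'}$; it is a power of $g$. We fix an isomorphism $\Qlb\cong\C$ and do not distinguish between a virtual representation and its character.

\subsection{Assumptions on $p$ and $q$}

Call $t\in\sfT$ \textit{very regular} if $\alpha(\bar t)\neq1$ in $\overline\F_q^\times$ for every root $\alpha$ of $\bfT$ in $\bfG$. This condition is $W$-invariant and depends only on $\bar t$, so it passes from $t$ to $t_{p'}$. The subscripts $\vreg$ and $\nvreg$ indicate the very regular elements and their complement.
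\begin{enumerate}
\item (On $p$.) From Section \ref{sec:Yu} on, $p$ is odd and not bad for $\bfG$, and $\theta$ has a Howe factorization. The last condition is automatic if also $p\nmid|\pi_1(\bfG_\der)|\cdot|\pi_1(\widehat\bfG_\der)|$ \cite[Section 3.6]{Kal19}.
\item (On $q$.) Where indicated, we assume \textit{Henniart's inequality}
\begin{equation}\tag{$*$}\label{eq:Henniart}
2\cdot|W|\cdot|\bbT_0(\F_q)_\nvreg|<|\bbT_0(\F_q)|.
\end{equation}
This is the largeness condition of \cite{CO25b}.
\end{enumerate}

\section{Very regular elements and characterization of virtual characters}\label{sec:characterization}

In this section $p$ and $\theta$ are arbitrary. We start with a standard property of very regular elements.

\begin{lem}\label{lem:TI}
If $t\in\sfT_\vreg$ and $g\in\bbG_r$ satisfy ${}^gt\in\bbT_r$, then $g\in\bbN_r$.
\end{lem}

\begin{proof}
We may replace $t$ by $t_{p'}$. The connected centralizer of $\bar t$ in $\bbG_0$ is $\bbT_0$, and it contains $\bar g^{-1}\bbT_0\bar g$. Hence $\bar g$ normalizes $\bbT_0$. After multiplying $g$ on the left by an element of $\bbN_r$, we may assume $\bar g=1$. Now ${}^gt$ and $t$ are elements of $\bbT_r$ of order prime to $p$ with the same reduction, so they are equal.

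For a fixed ordering of the roots, $g$ is uniquely the product of an element of $\bbT_r$ and of elements $u_\alpha$ of the root subgroups, all with trivial reduction. By uniqueness, $t$ centralizes each $u_\alpha$. But $t$ acts on each graded piece of the root subgroup by the scalar $\alpha(\bar t)\neq1$. So every $u_\alpha$ is trivial and $g\in\bbT_r$.
\end{proof}

\begin{thm}\label{thm:characterization}
Assume \eqref{eq:Henniart}. There is at most one virtual character $\chi$ of $\sfG$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\langle\chi,\chi\rangle\leq|W_\theta|$, and
\item $\chi(t)=S_\theta(t)$ for all $t\in\sfT_\vreg$.
\end{enumerate}
\end{thm}

\begin{proof}
For a function $f$ on $\sfG$ and a subset $A\subset\sfG$, put $\|f\|_A^2=|\sfG|^{-1}\sum_{g\in A}|f(g)|^2$. Let $\Omega$ be the set of $\sfG$-conjugates of elements of $\sfT_\vreg$. By \eqref{eq:Henniart},
\[
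\delta\coloneqq\frac1{|\sfN|}\sum_{t\in\sfT_\nvreg}|S_\theta(t)|^2\leq\frac{|W|\cdot|\sfT_\nvreg|}{|\sfT|}<\frac12.
\]
By orthogonality of characters of $\sfT$, we have $\sum_{t\in\sfT}|S_\theta(t)|^2=|\sfT|\cdot|W|\cdot|W_\theta|=|\sfN|\cdot|W_\theta|$.

Let $\chi$ satisfy (a) and (b). By Lemma \ref{lem:TI}, every fiber of the conjugation map $\sfG\times\sfT_\vreg\to\Omega$ has $|\sfN|$ elements. Therefore
\[
\|\chi\|_\Omega^2=\frac1{|\sfN|}\sum_{t\in\sfT_\vreg}|S_\theta(t)|^2=|W_\theta|-\delta.
\]
The integer $\langle\chi,\chi\rangle$ thus lies between $|W_\theta|-\delta$ and $|W_\theta|$. It follows that
\[
\langle\chi,\chi\rangle=|W_\theta|\qquad\text{and}\qquad\|\chi\|_{\sfG\smallsetminus\Omega}^2=\delta.
\]

Suppose that $\chi'$ also satisfies (a) and (b). Then $\chi-\chi'$ vanishes on $\Omega$, so
\[
\langle\chi-\chi',\chi-\chi'\rangle\leq\bigl(\|\chi\|_{\sfG\smallsetminus\Omega}+\|\chi'\|_{\sfG\smallsetminus\Omega}\bigr)^2=4\delta<2.
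\]
The left-hand side equals $2|W_\theta|-2\langle\chi,\chi'\rangle$, which is an even integer. Hence it is zero.
\end{proof}

\begin{rem}
The set $\sfT_\nvreg$ is a union of cosets of $T_{0+}/T_{r+}$. When $|S_\theta|^2$ is expanded in the definition of $\delta$, the term $\theta^w\overline{\theta^{w'}}$ therefore contributes only if $\theta^w$ and $\theta^{w'}$ agree on $T_{0+}$. So in \eqref{eq:Henniart}, here and below, $W$ may be replaced by the stabilizer of $\theta|_{T_{0+}}$.
\end{rem}

\section{Virtual representations from Yu's construction and their characters}\label{sec:Yu}

In this section we check conditions (a) and (b) for the right-hand side of Theorem \ref{thm:intro comparison}. No assumption on $q$ is needed.

\subsection{The twisted construction}\label{subsec:construction}

Fix a Howe factorization of $\theta$ \cite[Section 3.6]{Kal19}. It consists of twisted Levi subgroups $\bfT\subset\bfG^0\subsetneq\cdots\subsetneq\bfG^d=\bfG$, a depth-zero character $\phi_{-1}$ of $T$, and characters $\phi_i$ of $G^i$ of depth at most $r$, with $\theta=\prod_{i=-1}^d\phi_i|_T$. For $0\leq i<d$, the character $\phi_i$ is $\bfG^{i+1}$-generic of depth $r_i=2s_i$ in the sense of \cite[Section 9]{Yu01}, and $0<r_0<\cdots<r_{d-1}$. Put $\theta_{\geq0}=\prod_{i=0}^d\phi_i|_T$. Let $\bbG^0_0$ and $W^0\subset W$ be the analogues of $\bbG_0$ and $W$ for $\bfG^0$. Since $\theta_{\geq0}$ extends to a character of $G^0$, it is fixed by $W^0$.

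With Yu's groups $J^{i+1}=(G^i,G^{i+1})_{\x,(r_i,s_i)}$ and $J^{i+1}_+=(G^i,G^{i+1})_{\x,(r_i,s_i+)}$, set
\[
K=G^0_{\x,0}J^1\cdots J^d,\qquad K_{0+}=G^0_{\x,0+}J^1\cdots J^d,\qquad K_+=G^0_{\x,0+}J^1_+\cdots J^d_+.
\]
Reduction identifies $K/K_{0+}$ with $\bbG^0_0(\F_q)$. Write $\sfK$ and $\sfK_{0+}$ for the images of $K$ and $K_{0+}$ in $\sfG$.

For $0\leq i<d$, the character $\phi_i$ makes $V_i=J^{i+1}/J^{i+1}_+$ a symplectic $\F_p$-space. Let $\omega_i$ be its Heisenberg--Weil representation. Yu defines a representation $\kappa_i$ of $TK$ on the space of $\omega_i$ as follows (\cite[Sections 4 and 11]{Yu01}; see also \cite[Section 2.5]{Fin21}):
\begin{itemize}
\item $g\in TG^0_{\x,0}$ acts by $\phi_i(g)\omega_i(g)$, where $g$ is sent to $\Sp(V_i)$ by conjugation;
\item $J^{i+1}$ acts irreducibly, through the Heisenberg group of $V_i$;
\item $J^j$ acts by the character $\phi_i$ if $j\leq i$, and trivially if $j>i+1$.
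\end{itemize}
Fintzen--Kaletha--Spice define a character $\epsilon\colon TK/ZK_{0+}\to\{\pm1\}$ \cite[Section 4.1]{FKS23}, whose values we recall in \eqref{eq:epsilon}. Put
\[
\kappa=\epsilon\otimes\kappa_0\otimes\cdots\otimes\kappa_{d-1}\otimes\phi_d.
\]
This representation is trivial on $G_{\x,r+}$. We need the following property \cite[Propositions 4.1 and 4.4, Theorem 9.4]{Yu01}.
\begin{enumerate}[label=(Y)]
\item The group $K_+$ acts on $\kappa$ by a character, and every element of $G$ which intertwines this character lies in $KG^0K$.
\end{enumerate}

For a virtual representation $\rho$ of $\bbG^0_0(\F_q)$, inflated to $\sfK$, we write
\[
I(\rho)=\Ind_\sfK^\sfG(\kappa\otimes\rho).
\]
We apply this to the classical Deligne--Lusztig character $R_0\coloneqq R_{\bbT_0}^{\bbG^0_0}(\phi_{-1})$. By \cite[Theorems 4.2 and 6.8]{DL76}, it has the following properties.
\begin{enumerate}[label=(DL\arabic*)]
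\item $\langle R_0,R_0\rangle$ is the order of the stabilizer of $\phi_{-1}|_{T_0}$ in $W^0$.
\item $R_0$ vanishes at semisimple elements not $\bbG^0_0(\F_q)$-conjugate into $\bbT_0(\F_q)$.
\item $R_0(\bar t)=\sum_{v\in W^0}\phi_{-1}({}^vt)$ for $t\in\sfT_\vreg$.
\end{enumerate}

\subsection{The norm}

The next argument is the usual one for Yu's types. Inside the parahoric subgroup it does not need cuspidality.

\begin{prop}\label{prop:isometry}
We have $\langle I(\rho),I(\rho')\rangle=\langle\rho,\rho'\rangle$ for all $\rho$ and $\rho'$. In particular, $\langle I(R_0),I(R_0)\rangle\leq|W_\theta|$.
\end{prop}

\begin{proof}
We may take $\rho$ and $\rho'$ irreducible. Since $\bfG^0$ is a Levi subgroup over $\breve F$, we have $G^0\cap G_{\x,0}=G^0_{\x,0}$ \cite[Lemma 4.1.1]{HR10}. Hence $KG^0K\cap G_{\x,0}=K$. By (Y), only the trivial double coset contributes to Mackey's formula, so
\[
\langle I(\rho),I(\rho')\rangle=\dim\Hom_K(\kappa\otimes\rho,\kappa\otimes\rho').
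\]
Each $J^{i+1}$ acts irreducibly on $\kappa_i$ and by scalars on the other tensor factors. So $\kappa|_{K_{0+}}$ is irreducible, and Schur's lemma identifies this Hom space with $\Hom_{K/K_{0+}}(\rho,\rho')$. The last assertion follows from (DL1), because an element of $W^0$ which fixes $\phi_{-1}|_{T_0}$ lies in $W_\theta$.
\end{proof}

\subsection{Values at very regular elements}

For $0\leq i<d$, let $\Xi_i$ be the set of roots of $\bfT$ in $\bfG^{i+1}$, but not in $\bfG^i$, whose root group filtration at $\x$ jumps at $s_i$. These are the roots occurring in $V_i$. The set $\Xi=\bigsqcup_i\Xi_i$ is stable under $\Sigma=\langle\sigma\rangle\times\{\pm1\}$. As in \cite{CO25a}, put
\[
r(\bfT,\theta)=|\Xi/\langle\sigma\rangle|.
\]
For $\alpha\in\Xi$, let $k_\alpha/\F_q$ be the extension whose degree is the size of the $\sigma$-orbit of $\alpha$. Call $\alpha$ \textit{symmetric} if this orbit contains $-\alpha$. In that case let $C_\alpha$ be the group of elements of $k_\alpha$ of norm one over the subfield of index $2$; otherwise let $C_\alpha=k_\alpha^\times$. The group $C_\alpha$ is cyclic of even order, and we write $\sgn_\alpha$ for its character of order $2$. By \cite[Definition 3.1 and Theorem 3.4]{FKS23},
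\begin{equation}\label{eq:epsilon}
\epsilon(t)=\prod_{\alpha\in\Xi/\Sigma}\sgn_\alpha(\alpha(\bar t))\qquad\text{for $t\in T_0$.}
\end{equation}
The other factors in \textit{loc.\ cit.}\ involve ramified roots and are absent here. The same formula holds for every unramified maximal torus of $\bfG^0$ whose apartment contains $\x$. The restriction $\epsilon|_T$ is the character $\varepsilon^\ram$ of DeBacker--Spice \cite{DS18}.

The following is the simplest case of a calculation of Adler--Spice \cite[Proposition 3.8]{AS09}.

\begin{lem}\label{lem:kappa}
For $t\in\sfT_\vreg$, we have $\Tr\kappa(t)=(-1)^{r(\bfT,\theta)}\theta_{\geq0}(t)$.
\end{lem}

\begin{proof}
Only opposite root spaces pair nontrivially. By Galois descent, $\bigoplus_iV_i$ is therefore an orthogonal sum of $t$-stable subspaces $V_\alpha$ indexed by $\Xi/\Sigma$. The Weil representation of an orthogonal sum restricts to the tensor product of those of the summands \cite[2.5]{Ger77}.

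Put $z=\alpha(\bar t)\in C_\alpha$. If $\alpha$ is not symmetric, then $V_\alpha=k_\alpha\oplus k_\alpha$ is a sum of two Lagrangians on which $t$ acts by $z$ and $z^{-1}$. If $\alpha$ is symmetric, then $V_\alpha=k_\alpha$ and $t$ acts by $z$. In both cases $C_\alpha$ is the group of rational points of a maximal torus of $\Sp(V_\alpha)$. By \cite[Corollary 4.8.1]{Ger77}, the Weil character at $z\neq1$ is $\sgn_\alpha(z)$ in the first case and $-\sgn_\alpha(z)$ in the second.

The non-symmetric $\sigma$-orbits come in pairs. So \eqref{eq:epsilon} gives $\prod_i\Tr\omega_i(t)=(-1)^{r(\bfT,\theta)}\epsilon(t)$, and the factor $\epsilon(t)$ cancels against the twist in $\kappa$.
\end{proof}

For regular $\theta$, the next formula is a form of \cite[Proposition 4.11]{CO25a}.

\begin{prop}\label{prop:Yu vreg}
For $t\in\sfT_\vreg$, we have $I(R_0)(t)=(-1)^{r(\bfT,\theta)}S_\theta(t)$.
\end{prop}

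\begin{proof}
Let $f$ be the character of $\kappa\otimes R_0$, extended by zero from $\sfK$ to $\sfG$. Then
\[
I(R_0)(t)=\sum_{g\in\sfK\backslash\sfG}f({}^gt).
\]
Suppose $f({}^gt)\neq0$. The reduction of ${}^gt$ lies in $\bbG^0_0(\F_q)$ and has order prime to $p$. By (DL2), we may change $g$ within $\sfK g$ so that ${}^gt\in\sfT\sfK_{0+}$. This group is the semidirect product of the $p$-group $\sfK_{0+}$ and the prime-to-$p$ part of $\sfT$. By the Schur--Zassenhaus theorem, we may change $g$ again so that ${}^g(t_{p'})\in\sfT$. Lemma \ref{lem:TI} now gives $g\in\sfN$.

Thus only the cosets which meet $\sfN$ contribute. Reducing to $\bbG_0$ shows that $(\sfK\cap\sfN)/\sfT=W^0$, so these cosets are indexed by $W^0\backslash W$. By Lemma \ref{lem:kappa} and (DL3),
\[
I(R_0)(t)=(-1)^{r(\bfT,\theta)}\sum_{w\in W^0\backslash W}\theta_{\geq0}({}^wt)\sum_{v\in W^0}\phi_{-1}({}^{vw}t).
\]
Since $W^0$ fixes $\theta_{\geq0}$, the double sum is $S_\theta(t)$.
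\end{proof}

\section{Geometric realization of Howe-unramified types}\label{sec:comparison}

\subsection{Positive-depth Deligne--Lusztig representations}

Let $\bfU$ be the unipotent radical of any Borel subgroup of $\bfG_{\breve F}$ containing $\bfT$, and let $\bbU_r\subset\bbG_r$ be the corresponding subgroup. The group $\sfG\times\sfT$ acts on
\[
X=\{x\in\bbG_r\mid x^{-1}\sigma(x)\in\bbU_r\}
\]
by $(g,t)\cdot x=gxt$. Write $L(a,X)$ for the alternating trace of an automorphism $a$ on $H^*_c(X,\Qlb)$. By definition,
\begin{equation}\label{eq:R}
R_{\bbT_r}^{\bbG_r}(\theta)(g)=\frac1{|\sfT|}\sum_{t\in\sfT}\theta(t)^{-1}L((g,t),X).
\end{equation}
We extend this virtual representation to $TG_{\x,0}=ZG_{\x,0}$ by letting $Z$ act through $\theta$. For $a$ of finite order, the fixed point formula \cite[Theorem 3.2]{DL76} states that
\begin{equation}\label{eq:fixed point}
L(a,X)=L(a,X^{a_{p'}}).
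\end{equation}

Condition (a) is a case of the scalar product formula.

\begin{thm}[{\cite[Main Theorem]{Cha24}}]\label{thm:scalar product}
If $\bfT$ is elliptic and $p$ is not a torsion prime for the root system of $\bfG$, then $\langle R_{\bbT_r}^{\bbG_r}(\theta),R_{\bbT_r}^{\bbG_r}(\theta)\rangle_\sfG=|W_\theta|$.
\end{thm}

Torsion primes of a root system are bad, so the theorem applies under our assumptions. For convex Borel subgroups, another proof is given in \cite[Corollary 1.2]{LNY26}. Condition (b) is due to Chan--Ivanov \cite[Theorem 1.2]{CI21}, and we include the short proof.

\begin{prop}\label{prop:geom vreg}
For $\gamma\in\sfT_\vreg$, we have $R_{\bbT_r}^{\bbG_r}(\theta)(\gamma)=S_\theta(\gamma)$.
\end{prop}

\begin{proof}
Let $t\in\sfT$, and let $x\in X$ be fixed by $(\gamma_{p'},t_{p'})$. Then $x^{-1}\gamma_{p'}x=t_{p'}^{-1}$, so $x\in\bbN_r$ by Lemma \ref{lem:TI}. Hence $x^{-1}\sigma(x)\in\bbN_r\cap\bbU_r=\{1\}$, and $x$ lies in the finite subset $\sfN$ of $X$. By \eqref{eq:fixed point}, $L((\gamma,t),X)$ is the number of $n\in\sfN$ with $n^{-1}\gamma n=t^{-1}$. So \eqref{eq:R} becomes $|\sfT|^{-1}\sum_{n\in\sfN}\theta(n^{-1}\gamma n)=S_\theta(\gamma)$.
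\end{proof}

\subsection{The comparison theorem}

Extend $R_0$ to $TK=ZK$ by letting $Z$ act through $\phi_{-1}$.

\begin{thm}\label{thm:comparison}
Assume that $p$ is odd and not bad for $\bfG$, and that \eqref{eq:Henniart} holds. For every $\theta$ with a Howe factorization, we have an equality of virtual representations of $TG_{\x,0}$
\[
R_{\bbT_r}^{\bbG_r}(\theta)=(-1)^{r(\bfT,\theta)}\,\Ind_{TK}^{TG_{\x,0}}(\kappa\otimes R_0).
\]
\end{thm}

\begin{proof}
The group $Z$ acts through $\theta$ on both sides, so it suffices to compare them on $G_{\x,0}$. There the right-hand side is $(-1)^{r(\bfT,\theta)}I(R_0)$, which satisfies (a) and (b) by Propositions \ref{prop:isometry} and \ref{prop:Yu vreg}. The left-hand side satisfies (a) and (b) by Theorem \ref{thm:scalar product} and Proposition \ref{prop:geom vreg}. Now apply Theorem \ref{thm:characterization}.
\end{proof}

Write $r(\bfG^0)$ and $r(\bfT)$ for the split ranks. In the notation of \cite{CO25b}, the induced representation above is $(-1)^{r(\bfG^0)-r(\bfT)}\cdot{}^\circ\tau^\FKS_{(\bfT,\theta)}$, so this is their Theorem 8.3. Their comparison of Green functions is its restriction to unipotent elements. The next two corollaries keep the hypotheses of Theorem \ref{thm:comparison}.

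\begin{cor}\label{cor:regular}
If $(\bfT,\theta)$ is a regular pair in the sense of \cite[Definition 3.7.5]{Kal19}, then
\[
\cInd_{TG_{\x,0}}^G\bigl((-1)^{r(\bfG^0)-r(\bfT)+r(\bfT,\theta)}R_{\bbT_r}^{\bbG_r}(\theta)\bigr)\cong\pi^\FKS_{(\bfT,\theta)}\cong\pi^\Yu_{(\bfT,\theta\cdot\varepsilon^\ram)},
\]
where $\pi^\FKS$ and $\pi^\Yu$ are the regular supercuspidal representations given by the twisted and the untwisted construction.
\end{cor}

\begin{proof}
Put $\rho=(-1)^{r(\bfG^0)-r(\bfT)}R_0$. The depth-zero part of Kaletha's datum for $(\bfT,\theta)$ is induced from the representation $\rho$ of $TG^0_{\x,0}$ \cite[Sections 3.4 and 3.7]{Kal19}. By induction in stages, $\pi^\FKS_{(\bfT,\theta)}=\cInd_{TK}^G(\kappa\otimes\rho)$, which gives the first isomorphism. Since $\epsilon$ is trivial on unipotent elements, the character formula \cite[Theorem 4.2]{DL76} gives $\epsilon\otimes R_0=R_{\bbT_0}^{\bbG^0_0}(\phi_{-1}\varepsilon^\ram)$. This gives the second.
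\end{proof}

\begin{cor}\label{cor:multiplicity}
As $\rho$ runs over the irreducible representations of $\bbG^0_0(\F_q)$, the representations $I(\rho)$ are irreducible and pairwise distinct, and
\[
\langle I(\rho),R_{\bbT_r}^{\bbG_r}(\theta)\rangle=(-1)^{r(\bfT,\theta)}\langle\rho,R_{\bbT_0}^{\bbG^0_0}(\phi_{-1})\rangle.
\]
No other irreducible representation of $G_{\x,0}$ occurs in $R_{\bbT_r}^{\bbG_r}(\theta)$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:comparison} with Proposition \ref{prop:isometry}.
\end{proof}

The version for $TG_{\x,0}$ in \cite[Corollary 8.4]{CO25b} follows, because both sides there vanish unless $Z$ acts on the depth-zero representation through $\phi_{-1}$.

\section{Discussion of small $q$}\label{sec:small q}

Theorem \ref{thm:characterization} can fail without \eqref{eq:Henniart}; see \cite[Section 10]{CO25b} for examples in type $G_2$. The comparison theorem nevertheless descends from large residue fields to small ones. The idea of reducing to large $q$ by a base change of large prime degree is taken from Cotner's proof of the Mackey formula \cite{Cot26}. The use of restriction of scalars in Deligne--Lusztig theory goes back to Digne \cite{Dig99}. Base change for Yu data and for Heisenberg--Weil representations is studied by Cotner--Feng \cite{CF26}.

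\begin{thm}\label{thm:small q}
Suppose that $\phi_i$ is trivial on $\bfG^i_\der(F)$ for $0\leq i\leq d$. Then Theorem \ref{thm:comparison} holds without the assumption \eqref{eq:Henniart}.
\end{thm}

If $p\nmid|\pi_1(\bfG_\der)|$, a Howe factorization can be modified to satisfy this hypothesis. Indeed, Kaletha's $\phi_i$ is trivial on the image of $\bfG^i_{\mathrm{sc}}(F)$, so its restriction to $\bfG^i_\der(F)$ has finite order prime to $p$. Replace $\phi_i$ by $\phi_i^a$, where $a$ is a multiple of that order and is $p$-adically close to $1$, and adjust $\phi_{-1}$.

\begin{proof}
Let $n$ be a common multiple of $2p$, of $|\sfG|$, and of the splitting degrees of the rational maximal tori of $\bbG^0_0$. Let $m\equiv1\pmod n$ be a prime, let $E/F$ be unramified of degree $m$, and put $\bfG'=\Res_{E/F}\bfG_E$. Over $\breve F$, this is a product of $m$ copies of $\bfG$ with Frobenius $c\sigma$, where $c$ is the cyclic shift. We mark with a prime the objects attached to the $m$-fold products of $\bfT$, $\bfU$, $\bfG^i$, and $\x$. The fixed points of $c$ in $\sfG'$, $\sfT'$, $\sfK'$, and $X'$ are the diagonal copies of $\sfG$, $\sfT$, $\sfK$, and $X$. In particular, $|\sfT'|\equiv|\sfT|$ and $|\sfK'|\equiv|\sfK|$ are units modulo $m$.

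For $i\geq0$, extend $\phi_i$ to the $F$-points of the torus $\bfG^i/\bfG^i_\der$, and let $\phi'_i$ be its pullback under the norm map of that torus. Define $\phi'_{-1}$ and $\theta'$ using the norm $T'\to T$. For $0\leq i<d$, the character $\phi'_i$ has depth $r_i$ and is represented there by the diagonal image of an element representing $\phi_i$. Genericity is checked factor by factor, so we obtain a $c$-invariant Howe factorization of $\theta'$.

The torus $\bfT'$ is elliptic because $m\equiv1\pmod n$. It satisfies \eqref{eq:Henniart} for large $m$: the order of $W'$ is bounded, and the elements of $\bbT'_0(\F_q)=\bbT_0(\F_{q^m})$ which are not very regular lie in a fixed proper closed subvariety of $\bbT_0$. So Theorem \ref{thm:comparison} applies to $(\bfT',\theta')$. The Frobenius orbits on $\Xi'$ correspond bijectively to those on $\Xi$, so $r(\bfT',\theta')=r(\bfT,\theta)$.

Let $\equiv$ now denote congruence modulo a fixed prime above $m$ in the ring of algebraic integers. We claim that for $g\in\sfG$,
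\begin{equation}\label{eq:congruences}
R_{\bbT'_r}^{\bbG'_r}(\theta')(g)\equiv R_{\bbT_r}^{\bbG_r}(\theta)(g)\qquad\text{and}\qquad I'(R'_0)(g)\equiv I(R_0)(g).
\end{equation}
Given the claim, the algebraic integer $R_{\bbT_r}^{\bbG_r}(\theta)(g)-(-1)^{r(\bfT,\theta)}I(R_0)(g)$ lies in a prime above $m$ for infinitely many $m$, by Dirichlet's theorem. It is therefore zero, as required.

\textit{The geometric congruence.} In the sum \eqref{eq:R} for $\bfG'$, the summand is a $c$-invariant function of $t\in\sfT'$. So modulo $m$ only the terms with $t\in\sfT$ matter. For these, $\theta'(t)=\theta(t)^m=\theta(t)$, and
\[
L((g,t),X')\equiv L((g,t)c,X')=L((g,t),X).
\]
The congruence holds because $c$ has order $m$ and commutes with $(g,t)$. The equality follows by applying \eqref{eq:fixed point} to both sides, since $c$ and $(g,t)$ have coprime orders. This proves the first half of \eqref{eq:congruences}. The same argument in depth zero shows that $R'_0\equiv R_0$ on $\bbG^0_0(\F_q)$.

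\textit{The algebraic congruence.} Let $f'$ be the character of $\kappa'\otimes R'_0$, extended by zero. It is $c$-invariant, so
\[
I'(R'_0)(g)=\frac1{|\sfK'|}\sum_{y\in\sfG'}f'({}^yg)\equiv\frac1{|\sfK|}\sum_{y\in\sfG}f'({}^yg).
\]
It remains to show that $\Tr\kappa'\equiv\Tr\kappa$ on $\sfK$. Since $(\Tr\kappa(k))^m\equiv\Tr\kappa(k^m)=\Tr\kappa(k)$, it is enough to prove $\kappa'|_K\cong\kappa^{\otimes m}$.

We have $\phi'_i|_{G^i}=\phi_i^m$. The sign characters $\epsilon'|_K$ and $\epsilon$ are determined by their values on rational maximal tori of $\bbG^0_0$, and these lift to unramified tori of $\bfG^0$. The values agree by \eqref{eq:epsilon}, because each $C_\alpha$ has odd index in $C'_\alpha$.

Finally, $V'_i=V_i\otimes_{\F_q}\F_{q^m}$, and its symplectic form is obtained from that of $V_i$ and the trace form of $\F_{q^m}/\F_q$. As $m$ is odd, the trace form has square discriminant, so it is isometric to the standard form on $\F_q^m$. By Witt's theorem, the isometry can be chosen to send $1$ to $(1,\ldots,1)$. This identifies $V'_i$ with the orthogonal sum $V_i^{\oplus m}$, compatibly with $G^0_{\x,0}$ and with $V_i$ embedded diagonally. So $\omega'_i$ restricts to $\omega_i^{\otimes m}$ \cite[2.5]{Ger77}. The resulting map from $J^{i+1}$ to the Heisenberg group of $V_i$ and the map used by Yu are both $G^0_{\x,0}$-equivariant, and they induce the same maps on $V_i$ and on the center. Hence they differ by conjugation by a $G^0_{\x,0}$-fixed vector of $V_i$, which does not change the isomorphism class of the representation. Thus $\kappa'_i|_K\cong\kappa_i^{\otimes m}$, and the claim follows.
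\end{proof}

\end{document}
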